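\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qc}{\mathrm{qc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Respected properties of groups of null sequences]{Respected properties of the group of null sequences valued in a maximally almost periodic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

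\begin{abstract}
Let $\FF_0(X)$ be the group of null sequences in a topological group $X$, with the uniform topology. For locally compact Abelian $X$, Gabriyelyan proved the equivalence of ten conditions, among them: $X$ is totally disconnected, $\FF_0(X)$ is a Schwartz group, $\FF_0(X)$ respects compactness, $\FF_0(X)$ has the Schur property. We treat an arbitrary maximally almost periodic group $X$. We prove that $\FF_0(X)$ has the Schur property if and only if $X$ is Abelian and every quasi-null sequence in $X$ is null, and that $\FF_0(X)$ respects compactness if and only if, in addition, $X$ does. For complete $X$ the same criterion holds for countable compactness, pseudocompactness and functional boundedness. If $X$ is a complete locally quasi-convex Schwartz group, for example a complete nuclear group, each of these conditions means that the open subgroups of $X$ separate its points. We also find all implications between the ten conditions in the class of locally quasi-convex groups.
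\end{abstract}

\maketitle

\section{Introduction}

{\bf Respected properties and the functor $\FF_0$}.
All topological groups are Hausdorff. We write $\cN(X)$ for the family of symmetric neighborhoods of the identity of $X$, and $\widetilde X$ for the completion of $X$. We put $\TT=\mathbb{R}/\ZZ$ and denote by $|t|$ the distance from $t\in\TT$ to $0$. A {\it character} is a continuous homomorphism into $\TT$.

(A) {\it Respected properties}.
A group $X$ is {\it maximally almost periodic} (MAP) if its continuous finite-dimensional unitary representations separate its points. Then $X^+$ denotes $X$ with the topology generated by these representations; for Abelian $X$ the characters suffice. A subset of a space $Y$ is {\it functionally bounded} if each continuous function $Y\to\mathbb{R}$ is bounded on it, and $Y$ is a {\it $\mu$-space} if all such subsets have compact closure. Metrizable spaces and complete groups are $\mu$-spaces. As in \cite{Ga}, let
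\[
\PP_0=\{\mathcal{S},\mathcal{SC},\mathcal{C},\mathcal{CC},\mathcal{PC}\},\qquad \PP=\PP_0\cup\{\mathcal{FB}\},
\]
where the symbols stand for convergent sequences and for sequentially compact, compact, countably compact, pseudocompact and functionally bounded subsets. A MAP group $X$ {\it respects} $\cP\in\PP$ if the corresponding families $\cP(X)$ and $\cP(X^+)$ coincide. Respecting $\mathcal{S}$ is called the {\it Schur property}.

Locally compact Abelian (LCA) groups respect all these properties, by theorems of Glicksberg \cite{Gli} and Trigos-Arrieta \cite{Tri}. Nuclear groups were treated by Banaszczyk and Mart\'{\i}n-Peinador \cite{BMP}, and compactness in locally quasi-convex Schwartz groups by Au{\ss}enhofer \cite{Aus2}. Relations between the properties were studied further by Gabriyelyan \cite{Ga17}. He showed, among other things, that the Schur property is equivalent to respecting $\mathcal{SC}$ and, for metrizable MAP Abelian groups, also to respecting $\mathcal{C}$ or $\mathcal{CC}$.

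(B) {\it The functor $\FF_0$}.
Let $c_0(X)$ be the group of all sequences in $X$ which converge to the identity. The sets $U^\NN\cap c_0(X)$, $U\in\cN(X)$, form a base at the identity of a group topology, and the resulting group is denoted by $\FF_0(X)$. (Commutativity is not needed here, because a null sequence lies in a compact set.) For Abelian groups this functor was introduced by Dikranjan, Mart\'{\i}n-Peinador and Tarieladze \cite{DMPT}, who showed that it preserves completeness, metrizability and local quasi-convexity. For Abelian $X$ and an infinite set $I$, we denote by $\FF^I(X)$ the group $X^I$ with the basic neighborhoods $U^I$, and by $X^{(I)}$ its subgroup of finitely supported elements.

Our starting point is the following theorem of Gabriyelyan.

\begin{fact}[{\cite[Theorem 1.10]{Ga}}]\label{fLCA}
For an LCA group $X$, conditions {\rm (i)--(x)} are equivalent:
\begin{enumerate}
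\item[{\rm (i)}] $X$ is totally disconnected;
\item[{\rm (ii)}] $\FF_0(X)$ embeds into a product of LCA groups;
\item[{\rm (iii)}] $\FF_0(X)$ is nuclear;
\item[{\rm (iv)}] $\FF_0(X)$ is Schwartz;
\item[{\rm (v)--(x)}] $\FF_0(X)$ respects $\mathcal{C}$, $\mathcal{S}$, $\mathcal{CC}$, $\mathcal{SC}$, $\mathcal{PC}$, $\mathcal{FB}$, respectively.
\end{enumerate}
\end{fact}

Its proof depends on the structure theory of LCA groups and on the description of the dual of $\FF_0(X)$ from \cite{Ga15}. Two further cases are settled in \cite{Ga}. If $X$ has a {\it subgroup topology}, that is, a base at zero formed by subgroups, then $\FF_0(X)$ is nuclear. If $X$ is a non-zero locally convex space, then $\FF_0(X)$ respects no property from $\PP$. We are not aware of an earlier general answer to the next question, which extends \cite[Problem 1.5]{Ga} for the functor $\FF_0$.

\begin{problem}\label{prob}
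For which MAP groups $X$ does $\FF_0(X)$ respect a given $\cP\in\PP$? Which implications of Fact \ref{fLCA} survive without local compactness?
\end{problem}

(C) {\it Quasi-null sequences}.
Let $X$ be Abelian. For $A\subseteq X$ and a homomorphism $\chi:X\to\TT$, put $|\chi|_A=\sup_{a\in A}|\chi(a)|$. The {\it quasi-convex hull} $\qc(A)$ consists of all $x$ such that $|\chi(x)|\le\frac14$ for every character $\chi$ with $|\chi|_A\le \frac14$. The group $X$ is {\it locally quasi-convex} if it has a base at zero of sets $U$ with $U=\qc(U)$. For $U\in\cN(X)$ and $m\in\NN$ we put
\[
(m)U=\underbrace{U+\dots+U}_{m},\qquad U^{[m]}=\qc\big((m)U\big).
\]

\begin{definition}
Let $X$ be an Abelian topological group.
\begin{enumerate}
\item A sequence $(x_n)$ in $X$ is {\it quasi-null} if for every $U\in\cN(X)$ there is $m$ such that $x_n\in U^{[m]}$ for all but finitely many $n$.
\item A set $E\subseteq X$ is {\it quasi-bounded} if for every $U\in\cN(X)$ there are $m$ and a finite $F\subseteq X$ such that $E\subseteq F+U^{[m]}$.
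\item $X$ has the {\it property $(N)$} if every quasi-null sequence in $X$ converges to $0$.
\end{enumerate}
\end{definition}

Without the quasi-convex hull, (2) is Hejcman's notion of boundedness \cite{Hej}. In a locally convex space the quasi-null sequences are the bounded ones, while in a group with a subgroup topology they are the null ones. So $(N)$ accounts for both of the further cases mentioned above.

\medskip
{\bf The main results}.
The first theorem addresses the first question of Problem \ref{prob}.

\begin{theorem}\label{tA}
Let $X$ be a MAP group, not necessarily Abelian, and let $\cP\in\PP$.
\begin{enumerate}
\item[{\rm (a)}] $\FF_0(X)$ has the Schur property if and only if it respects sequential compactness, if and only if $X$ is Abelian and has $(N)$.
\item[{\rm (b)}] If $\FF_0(X)$ respects $\cP$, then $X$ is Abelian, has $(N)$ and respects $\cP$.
\item[{\rm (c)}] The converse of {\rm (b)} always holds for $\cP\in\{\mathcal{S},\mathcal{SC},\mathcal{C}\}$. It holds for $\cP\in\{\mathcal{CC},\mathcal{PC}\}$ if $\widetilde X$ is MAP (for example, if $X$ is locally quasi-convex), and for $\cP=\mathcal{FB}$ if $X$ is a $\mu$-space.
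\end{enumerate}
In particular, for complete $X$ and every $\cP\in\PP$, the group $\FF_0(X)$ respects $\cP$ if and only if $X$ is Abelian, has $(N)$ and respects $\cP$.
\end{theorem}

The hypothesis for $\mathcal{FB}$ in (c) cannot be dropped (Example \ref{eFB}). We do not know whether the one for $\mathcal{CC}$ and $\mathcal{PC}$ can.

In two large classes the property $(N)$ takes a more familiar form, and the conclusion extends to all uniform powers. We say that the open subgroups of a group {\it separate points} if their intersection is trivial.

\begin{theorem}\label{tB}
Let $X$ be a metrizable MAP Abelian group or a complete locally quasi-convex Schwartz group. Let $I$ be infinite, and let $G$ be a subgroup of $\FF^I(X)$ containing $X^{(I)}$. The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] the open subgroups of $\widetilde X$ separate points, and every quasi-bounded subset of $X$ is precompact;
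\item[{\rm (b)}] $X$ has $(N)$;
\item[{\rm (c)}] $G$ respects some property from $\PP$;
\item[{\rm (d)}] $G$ respects every property from $\PP_0$;
\item[{\rm (e)}] every functionally bounded subset of $G^+$ is precompact in $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cB}
Let $X$ be a complete locally quasi-convex Schwartz group, for example a complete nuclear group. If the open subgroups of $X$ separate points, then $\FF_0(X)$ respects every property from $\PP$, and the functionally bounded subsets of $\FF_0(X)^+$ have compact closure in $\FF_0(X)$. Otherwise $\FF_0(X)$ respects no property from $\PP$.
\end{corollary}

In an LCA group the intersection of the open subgroups is the connected component of zero. So Corollary \ref{cB} contains the equivalence of (i) and (v)--(x) in Fact \ref{fLCA}. The third theorem answers the second question of Problem \ref{prob} for locally quasi-convex groups.

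\begin{theorem}\label{tC}
Let $X$ be a locally quasi-convex group, and consider the conditions of Fact \ref{fLCA}. Each of {\rm (ii), (iii), (iv)} holds if and only if $X$ has a subgroup topology. Further,
\[
\begin{array}{c}
\mathrm{(ii)}\Leftrightarrow\mathrm{(iii)}\Leftrightarrow\mathrm{(iv)}\Rightarrow\mathrm{(ix)},\qquad \mathrm{(x)}\Rightarrow\mathrm{(ix)},\\[1mm]
\mathrm{(ix)}\Rightarrow\mathrm{(vii)}\Rightarrow\mathrm{(v)}\Rightarrow\mathrm{(vi)}\Leftrightarrow\mathrm{(viii)}\Rightarrow\mathrm{(i)}.
\end{array}
\]
An implication between two of the ten conditions holds for all locally quasi-convex groups only if it follows from these by transitivity.
\end{theorem}

\begin{remark}
(1) Total disconnectedness cannot be replaced by any other property of the underlying space, even for Polish nuclear groups. Example \ref{ePol} gives two such groups which are homeomorphic and locally isomorphic. The functor $\FF_0$ sends one of them to a non-Schwartz group respecting every property from $\PP$, and the other to a group respecting none.

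(2) Theorem \ref{tB} applies to the functors $\FF_0^I$, $\FF_\infty^I$ and $\FF^I$, whose respected properties are asked about in \cite[\S 8]{Ga}. Corollary \ref{cSch} and Example \ref{eFB} answer Problems 8.3 and 8.4 of \cite{Ga} on Schwartz groups.
\end{remark}

Section \ref{sAux} contains the main tool, a uniform boundedness principle valid in every MAP Abelian group. Theorems \ref{tA}, \ref{tB} and \ref{tC} are proved in Sections \ref{sA}, \ref{sB} and \ref{sC}. The remaining question is stated in Section \ref{sQ}.

\section{Auxiliary results}\label{sAux}

\subsection{The sets $U^{[m]}$}
We begin with a standard estimate.

\begin{lemma}\label{lSum}
Let $S_1,\dots,S_r$ be symmetric subsets of an Abelian group, each containing $0$, and let $\chi$ be a homomorphism of this group into $\TT$. If $|\chi|_{S_1+\dots+S_r}\le\frac14$, then $\sum_j|\chi|_{S_j}\le\frac14$.
\end{lemma}

\begin{proof}
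Let $s_j\in S_j$ and $t_j=|\chi(s_j)|\le\frac14$. Changing signs, we may assume that $\chi(s_j)=t_j+\ZZ$. If $t_1+\dots+t_{j-1}\le\frac14$, then $t_1+\dots+t_j\le\frac12$, and so $t_1+\dots+t_j=|\chi(s_1+\dots+s_j)|\le\frac14$. By induction, $\sum_j t_j\le\frac14$.
\end{proof}

Consequently,
\[
U^{[m]}=\Big\{x:\ |\chi(x)|\le\tfrac14\ \text{ for every character $\chi$ with }|\chi|_U\le\tfrac1{4m}\Big\}.
\]
These sets are symmetric and increase with $m$ and with $U$. We write $\langle U\rangle=\bigcup_m(m)U$ for the open subgroup generated by $U$.

\begin{lemma}\label{lU}
Let $X$ be an Abelian topological group, $U\in\cN(X)$ and $m,r\in\NN$.
\begin{enumerate}
\item If $\chi$ is a character with $|\chi|_U\le\frac1{4mr}$, then $|\chi|_{U^{[m]}}\le\frac1{4r}$.
\item $U^{[m]}+U^{[m]}\subseteq U^{[2m]}$.
\item $U^{[m]}\subseteq\langle U\rangle$. Hence a quasi-null sequence lies eventually in each open subgroup, and a constant sequence is quasi-null if and only if its value lies in all open subgroups.
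\item If $\varphi:G\to X$ is a continuous homomorphism of Abelian groups, $V\in\cN(G)$ and $\varphi(V)\subseteq U$, then $\varphi(V^{[m]})\subseteq U^{[m]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in U^{[m]}$. For $|k|\le r$ we have $|k\chi|_U\le\frac1{4m}$, whence $|\chi(kx)|\le\frac14$. Apply Lemma \ref{lSum} to $r$ copies of $\{0,\pm x\}$. Item (2) follows from (1) with $r=2$. Item (3) holds because the characters of the discrete group $X/\langle U\rangle$ separate its points. For (4), note that $|\chi\circ\varphi|_V\le|\chi|_U$.
\end{proof}

\subsection{Functionally bounded sets in the Bohr topology}
Each property from $\PP$ is preserved by continuous maps and implies functional boundedness. A continuous homomorphism $G\to X$ of MAP groups is continuous as a map $G^+\to X^+$. We also use the following known results.

\begin{fact}\label{fKnown}
\begin{enumerate}
\item {\rm (See \cite[Proposition 2.6]{Ga}.)} Functionally bounded subsets of topological groups are precompact.
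\item {\rm (\cite[Lemma 4.4]{Tri}, \cite[Lemma 2.12]{Ga}.)} If $H$ is an open subgroup of a MAP Abelian group $G$, then a functionally bounded subset of $G^+$ meets only finitely many cosets of $H$.
\item {\rm (\cite{Aus}.)} The completion of a locally quasi-convex group is locally quasi-convex, and hence MAP.
\end{enumerate}
\end{fact}

Uniform boundedness principles for the Bohr topology were studied by Galindo and Hern\'andez \cite{GH}. We need the following form, whose proof ends with Schur's classical gliding hump argument.

\begin{proposition}\label{pUB}
Let $G$ be a MAP Abelian group. Every functionally bounded subset of $G^+$ is quasi-bounded in $G$, and every null sequence of $G^+$ is quasi-null in $G$.
\end{proposition}

\begin{proof}
Let $E$ be functionally bounded in $G^+$. Fix $U\in\cN(G)$ and put $H=\langle U\rangle$. By Fact \ref{fKnown}(2), $E\subseteq F+H$ for a finite set $F$. The set $E'=(E-F)\cap H$ is functionally bounded in $G^+$, and $E\subseteq F+E'$. So it is enough to find $m$ with $E'\subseteq U^{[m]}$.

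Suppose there is no such $m$. Then there are $x_k\in E'$ and characters $\chi_k$ such that
\[
|\chi_k|_U\le 2^{-k}\quad\text{and}\quad|\chi_k(x_k)|>\tfrac14\qquad(k\in\NN).
\]
Let $L=\{t\in\TT^\NN:\sum_j|t_j|<\infty\}$. The formula $\Phi(x)=(\chi_j(x))_j$ defines a homomorphism $H\to L$. As $L$ is divisible, it extends to a homomorphism $\Phi:G\to L$.

For $A\subseteq\NN$ define $\sigma_A:L\to\TT$ by $\sigma_A(t)=\sum_{j\in A}t_j$. On $U$, the homomorphism $\sigma_A\circ\Phi$ is the sum of the uniformly convergent series $\sum_{j\in A}\chi_j$. Hence it is a character of $G$. Let $L_A$ be the group $L$ with the metrizable topology generated by $\sigma_A$ and the coordinates $\sigma_{\{j\}}$. Then $\Phi:G^+\to L_A$ is continuous. Therefore, for every $A$, the points $t^k=\Phi(x_k)$ lie in a compact subset of $L_A$.

Taking $A=\emptyset$, we find an infinite $K\subseteq\NN$ such that $(t^k)_{k\in K}$ converges coordinatewise to some $t\in L$. For any $A$, the point $t$ is the only possible cluster point of $(t^k)_{k\in K}$ in $L_A$, so this sequence converges to $t$ in $L_A$. Put $z^k=t^k-t$. Then
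\[
\lim_{k\in K}\sigma_A(z^k)=0\quad\text{for every }A\subseteq\NN.
\]
Since $|t^k_k|>\frac14$ and $t_k\to0$, we can choose inductively $k_1<k_2<\dots$ in $K$ such that
\[
|z^{k_n}_{k_n}|>\tfrac15,\qquad\sum_{i<n}|z^{k_n}_{k_i}|<\tfrac1{20},\qquad\sum_{j\ge k_{n+1}}|z^{k_n}_j|<\tfrac1{20}.
\]
For $A=\{k_n:n\in\NN\}$ this gives $|\sigma_A(z^{k_n})|>\frac1{10}$ for all $n$, a contradiction.

Now let $y_k\to0$ in $G^+$, and let $U$ and $H$ be as above. By the first part, $\{y_k\}\subseteq F+U^{[m]}$ for some $m$ and some finite $F$. The set $(F\setminus H)+H$ is closed in $G^+$ and misses $0$. So $y_k\in(F\cap H)+U^{[m]}$ for almost all $k$. Increasing $m$, we may assume that $F\cap H\subseteq(m)U$. Then $y_k\in U^{[2m]}$ for almost all $k$.
\end{proof}

\begin{lemma}\label{lPre}
Let $G$ be an Abelian group such that $\widetilde G$ is MAP. Then $G$ and $G^+$ induce the same topology on each precompact subset of $G$. Hence $G$ respects $\cP\in\PP_0$ if and only if every member of $\cP(G^+)$ is precompact in $G$.
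\end{lemma}

\begin{proof}
The closure of a precompact set in $\widetilde G$ is compact. The characters of $\widetilde G$ separate its points and therefore generate its topology. The second assertion follows from the first and Fact \ref{fKnown}(1).
\end{proof}

\subsection{Schwartz groups}
Put $(1/n)W=\{x:x,2x,\dots,nx\in W\}$. An Abelian group $X$ is {\it Schwartz} \cite{ACDT} if for each $W\in\cN(X)$ there are $V\in\cN(X)$ and finite sets $F_n$ such that $V\subseteq F_n+(1/n)W$ for all $n$. About nuclear groups we need only the following.

\begin{fact}[\cite{Ban,ACDT}]\label{fNuc}
The class of nuclear groups contains the LCA groups and the nuclear locally convex spaces, and it is closed under products, subgroups and Hausdorff quotients. Nuclear groups are locally quasi-convex Schwartz groups.
\end{fact}

Call a set $A$ {\it $W$-small} if $A-A\subseteq W$. For sets bounded in the sense of Hejcman, compare the next lemma with \cite{ACDT}.

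\begin{lemma}\label{lSch}
Let $X$ be a locally quasi-convex Schwartz group. For each $W\in\cN(X)$ there is $V\in\cN(X)$ such that every $V^{[m]}$ is a finite union of $W$-small sets. In particular, quasi-bounded subsets of $X$ are precompact.
\end{lemma}

\begin{proof}
We may assume that $W=\qc(W)$. Take $V$ and $F_n$ as in the definition, and let $K$ be the set of characters $\chi$ with $|\chi|_W\le\frac14$. By Lemma \ref{lSum}, each $\chi\in K$ is bounded by $\frac1{4n}$ on $(1/n)W$. Hence
\[
|\chi-\chi'|_V\le|\chi-\chi'|_{F_n}+\tfrac1{2n}\qquad(\chi,\chi'\in K,\ n\in\NN).
\]
As $\TT^{F_n}$ is compact, $K$ is totally bounded for the pseudometric $|\chi-\chi'|_V$.

Given $m$, choose $\chi_1,\dots,\chi_s\in K$ such that each $\chi\in K$ satisfies $|\chi-\chi_j|_V\le\frac1{16m}$ for some $j$. Then $|\chi-\chi_j|_{V^{[m]}}\le\frac1{16}$ by Lemma \ref{lU}(1). Split $V^{[m]}$ into finitely many pieces on which every $\chi_j$ oscillates by at most $\frac18$. If $x,y$ lie in one piece, then $|\chi(x-y)|\le\frac18+\frac2{16}=\frac14$ for all $\chi\in K$. Thus $x-y\in W$.
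\end{proof}

Proposition \ref{pUB}, Fact \ref{fKnown}(3) and Lemmas \ref{lPre} and \ref{lSch} give the following. The case of compactness is Au{\ss}enhofer's theorem \cite{Aus2}.

\begin{corollary}\label{cSch}
A locally quasi-convex Schwartz group respects every property from $\PP_0$. If it is complete, it respects functional boundedness as well.
\end{corollary}

\section{Proof of Theorem \ref{tA}}\label{sA}

We denote by $\pi_i$ the $i$th coordinate projection and by $\nu_i$ the embedding of $X$ as the $i$th coordinate.

Suppose that a sequence in a MAP group $G$ converges in $G^+$ but is not precompact in $G$. Together with its limit, it has every property from $\PP$ in $G^+$, and by Fact \ref{fKnown}(1) it has none of them in $G$. So $G$ respects no property from $\PP$. As in \cite[\S 5]{Ga}, we look for such sequences among the elements with one non-trivial coordinate. Note that if the indices $i_n$ are distinct and all $x_n$ lie outside a fixed neighborhood of the identity, then the sequence $(\nu_{i_n}(x_n))$ is uniformly discrete, and so it is not precompact.

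\begin{lemma}\label{lNonAb}
If $X$ is a non-Abelian MAP group, then $\FF_0(X)$ respects no property from $\PP$.
\end{lemma}

\begin{proof}
We use a standard dimension argument. Choose $a,b\in X$ with $c=aba^{-1}b^{-1}\ne e$. Let $\rho$ be a $d$-dimensional unitary representation of $\FF_0(X)$. Put $A_n=\rho(\nu_n(a))$, $B_n=\rho(\nu_n(b))$ and $J=\{n:A_nB_n\ne B_nA_n\}$. Since $A_n$ commutes with $B_k$ for $n\ne k$, a finite linear relation $\sum_{n\in J}\lambda_nA_n=0$ implies $\lambda_k(A_kB_k-B_kA_k)=0$ for each $k\in J$. So the operators $A_n$, $n\in J$, are linearly independent, and $|J|\le d^2$. Hence $\rho(\nu_n(c))$ is the identity operator for almost all $n$. Thus the non-precompact sequence $(\nu_n(c))$ converges in $\FF_0(X)^+$.
\end{proof}

\begin{lemma}\label{lSchur}
Let $X$ be a MAP Abelian group, $I$ an infinite set, and $G$ a subgroup of $\FF^I(X)$ containing $X^{(I)}$.
\begin{enumerate}
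\item If $X$ does not have $(N)$, then some null sequence of $G^+$ is not precompact in $G$. Hence $G$ respects no property from $\PP$.
\item If $X$ has $(N)$, then $G$ has the Schur property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to a subsequence, we obtain a quasi-null sequence $(x_n)$ lying outside some neighborhood of zero. Choose distinct $i_n\in I$. It suffices to show that $\chi(\nu_{i_n}(x_n))\to0$ for each character $\chi$ of $G$.

Take $U\in\cN(X)$ with $|\chi|_{U^I\cap G}\le\frac14$, and put $\chi_n=\chi\circ\nu_{i_n}$. Lemma \ref{lSum}, applied to the sets $\nu_{i_n}(U)$, gives $\sum_n|\chi_n|_U\le\frac14$. So $|\chi_n|_U\to0$. For some $m$, almost all $x_n$ lie in $U^{[m]}$. Hence $\chi_n(x_n)\to0$ by Lemma \ref{lU}(1).

(2) Let $y_k\to0$ in $G^+$. By Proposition \ref{pUB}, for each $U\in\cN(X)$ there is $m$ such that $y_k\in(U^I\cap G)^{[m]}$ for almost all $k$. By Lemma \ref{lU}(4), for any choice of indices $i_k\in I$ the sequence $(\pi_{i_k}(y_k))$ is quasi-null, and hence null. This means that $y_k\to0$ uniformly.
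\end{proof}

\begin{lemma}\label{lBox}
Let $X$ be a MAP Abelian group with $(N)$, let $E\neq\emptyset$ be functionally bounded in $\FF_0(X)^+$, and let $C_n$ be the closure of $\pi_n(E)$ in $X$. Then $\prod_nC_n\subseteq c_0(X)$, and on $\prod_nC_n$ the uniform topology coincides with the product topology.
\end{lemma}

\begin{proof}
Let $U\in\cN(X)$. By Proposition \ref{pUB}, $E\subseteq F+(U^\NN\cap c_0(X))^{[m]}$ for some $m$ and some finite $F\subseteq c_0(X)$. For almost all $n$ we have $\pi_n(F)\subseteq U$, and then $\pi_n(E)\subseteq U^{[2m]}$ by Lemma \ref{lU}. So every sequence with $x_n\in\pi_n(E)$ is quasi-null, and hence null. It follows that each closed neighborhood of zero contains almost all $\pi_n(E)$, and so almost all $C_n$. In particular, for each $W\in\cN(X)$ we have $C_n-C_n\subseteq W$ for almost all $n$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
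(b) By Lemmas \ref{lNonAb} and \ref{lSchur}(1), $X$ is Abelian and has $(N)$. If $A\in\cP(X^+)$, then $\nu_1(A)\in\cP(\FF_0(X)^+)=\cP(\FF_0(X))$. Hence $A=\pi_1(\nu_1(A))\in\cP(X)$.

(a) If $X$ is Abelian and has $(N)$, then $\FF_0(X)$ has the Schur property by Lemma \ref{lSchur}(2). A group with the Schur property clearly respects sequential compactness. The remaining implication is contained in (b).

(c) Let $X$ be Abelian, have $(N)$ and respect $\cP$. By (a), we may assume that $\cP\notin\{\mathcal{S},\mathcal{SC}\}$. Let $E\in\cP(\FF_0(X)^+)$ be non-empty. Then $\pi_n(E)\in\cP(X^+)=\cP(X)$ for all $n$.

Let $\cP\in\{\mathcal{C},\mathcal{CC},\mathcal{PC}\}$. Then $X$ and $X^+$ induce the same topology on $\pi_n(E)$. This follows from compactness if $\cP=\mathcal{C}$, and from Fact \ref{fKnown}(1) and Lemma \ref{lPre} in the other two cases. So every $\pi_n:E\to X$ is continuous for the topology which $E$ inherits from $\FF_0(X)^+$. By Lemma \ref{lBox}, this topology is the uniform one. Thus $E\in\cP(\FF_0(X))$.

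If $\cP=\mathcal{FB}$ and $X$ is a $\mu$-space, then the sets $C_n$ of Lemma \ref{lBox} are compact. So $E$ lies in the compact subset $\prod_nC_n$ of $\FF_0(X)$.

A complete MAP group satisfies both additional hypotheses of (c), which gives the last assertion.
\end{proof}

\begin{remark}\label{rPC}
For $\cP=\mathcal{PC}$ the hypothesis on $\widetilde X$ can be replaced by $c_0(X)\ne X^{(\NN)}$. By the above proof, it is enough to show that if such a group $X$ respects $\mathcal{PC}$, then $X$ and $X^+$ induce the same topology on each pseudocompact $A\subseteq X$.

Suppose not. After a translation, $0$ lies in the $X^+$-closure of $A\setminus W$ for some $W\in\cN(X)$. Take an open $V\in\cN(X)$ with $(4)V\subseteq W$, and let $S\subseteq V\setminus\{0\}$ be the range of a one-to-one null sequence. Let $C$ be the closure in $A$ of $A\setminus\overline{(3)V}$. Being regular closed in $A$, the set $C$ is pseudocompact. It contains $A\setminus W$ and misses $(3)V$. Hence $B=C+(S\cup\{0\})$ is pseudocompact, misses $(2)V$, and has $S$ in its $X^+$-closure. So $B\cup S$ is pseudocompact in $X^+$. In the topology of $X$, however, $S$ is an infinite clopen discrete subspace of $B\cup S$, a contradiction.
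\end{remark}

\section{Proof of Theorem \ref{tB}}\label{sB}

We pass from sequences to filters. Call a filter on an Abelian group $X$ {\it quasi-null} if, for every $U\in\cN(X)$, it contains $U^{[m]}$ for some $m$. We say that $X$ has $(N^*)$ if every quasi-null filter converges to $0$.

\begin{lemma}\label{lStar}
For an Abelian topological group $X$, the property $(N^*)$ implies condition {\rm (a)} of Theorem \ref{tB}, and that condition implies $(N)$.
\end{lemma}

\begin{proof}
Assume $(N^*)$, and let $\mathcal{U}$ be an ultrafilter containing a quasi-bounded set $E$. For each $U\in\cN(X)$ it contains a translate of some $U^{[m]}$. By Lemma \ref{lU}(2), the sets $A-A$, $A\in\mathcal{U}$, generate a quasi-null filter. Hence $\mathcal{U}$ is Cauchy. As $\mathcal{U}$ was arbitrary, $E$ is precompact.

Next let $x$ lie in all open subgroups of $\widetilde X$, and let $\mathcal{F}$ be the trace on $X$ of the neighborhood filter of $x$. Given $U\in\cN(X)$, choose a $U$-small $A\in\mathcal{F}$. The closure of $\langle U\rangle$ in $\widetilde X$ is an open subgroup, so it contains $x$. Hence $A$ meets $\langle U\rangle$, and $A\subseteq(m)U$ for some $m$. Thus $\mathcal{F}$ is quasi-null, and $x=0$.

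Now assume (a). A quasi-null sequence is quasi-bounded, so it lies in a compact subset of $\widetilde X$. By Lemma \ref{lU}(3), each of its cluster points belongs to all open subgroups of $\widetilde X$, and so equals $0$. Hence the sequence is null.
\end{proof}

\begin{lemma}\label{lStar2}
Let $X$ be a metrizable Abelian group or a complete locally quasi-convex Schwartz group. If $X$ has $(N)$, then every subgroup $G$ of $\FF^I(X)$, and in particular $X$ itself, has $(N^*)$.
\end{lemma}

\begin{proof}
We first consider $X$. Suppose that a quasi-null filter $\mathcal{F}$ on $X$ does not contain some $W\in\cN(X)$.

Let $X$ be metrizable, with a base $\{U_j\}_{j\in\NN}\subseteq\cN(X)$. Choose $m_j$ with $U_j^{[m_j]}\in\mathcal{F}$, and pick $x_k\in\big(\bigcap_{j\le k}U_j^{[m_j]}\big)\setminus W$. The sequence $(x_k)$ is quasi-null but not null, contrary to $(N)$.

In the other case take an ultrafilter containing $\mathcal{F}$ and $X\setminus W$. It is Cauchy by Lemma \ref{lSch}, so it converges to some $x\ne0$. By Lemma \ref{lU}(3) it contains every open subgroup. So $x$ lies in all open subgroups, and the constant sequence $x$ is quasi-null, again contrary to $(N)$.

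Finally, let $\mathcal{G}$ be a quasi-null filter on $G$. By Lemma \ref{lU}(4), the sets $\bigcup_{i\in I}\pi_i(A)$, $A\in\mathcal{G}$, generate a quasi-null filter on $X$. That filter converges to $0$, which means that $\mathcal{G}$ converges to $0$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
The two lemmas give (a)$\Leftrightarrow$(b). The implication (d)$\Rightarrow$(c) is trivial, and each of (c) and (e) implies (b) by Lemma \ref{lSchur}(1).

Assume (b). Then $G$ has $(N^*)$ by Lemma \ref{lStar2}. By Lemma \ref{lStar} applied to $G$, its quasi-bounded subsets are precompact, and Proposition \ref{pUB} yields (e). By the same lemma the open subgroups of $\widetilde G$ separate points, so $\widetilde G$ is MAP. Now (d) follows from (e) and Lemma \ref{lPre}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cB}]
By Lemma \ref{lSch}, condition (a) of Theorem \ref{tB} says here only that the open subgroups of $X$ separate points. Since $\FF_0(X)$ is complete, its precompact subsets have compact closure. It remains to apply Theorem \ref{tB} to $G=\FF_0(X)$.
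\end{proof}

For metrizable groups the second half of (a) is not redundant. In the closed subgroup $\{v\in\ell_1: nv_n\in\ZZ\text{ for all }n\}$ of $\ell_1$ the open subgroups separate points, but the unit vectors form a quasi-null sequence.

\section{Proof of Theorem \ref{tC}}\label{sC}

We first identify the groups satisfying (iv), and then construct the groups which separate the remaining conditions.

\begin{proposition}\label{pLin}
If $X$ is locally quasi-convex and $\FF_0(X)$ is a Schwartz group, then $X$ has a subgroup topology.
\end{proposition}

\begin{proof}
Let $U=\qc(U)\in\cN(X)$. There are $V\in\cN(X)$ and finite sets $F_n\subseteq c_0(X)$ such that $V^\NN\cap c_0(X)\subseteq F_n+((1/n)U)^\NN$ for all $n$. Fix $x\in V$ and $n$. Applying the inclusion to the elements $\nu_k(x)$, we find $f\in F_n$ such that $x-\pi_k(f)\in(1/n)U$ for infinitely many $k$. Since $\pi_k(f)\to0$ and $(1/n)U$ is closed, $x\in(1/n)U$. Thus $U$ contains all multiples of each $x\in V$. So every character with $|\chi|_U\le\frac14$ vanishes on $V$, and hence on $\langle V\rangle$. Therefore $\langle V\rangle\subseteq\qc(U)=U$.
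\end{proof}

\begin{example}\label{ePol}
{\it There are homeomorphic and locally isomorphic zero-dimensional Polish nuclear groups $H$ and $H'$ such that $\FF_0(H)$ respects every property from $\PP$ and is not Schwartz, while $\FF_0(H')$ respects none.}

Let $s$ be the nuclear Fr\'echet space of rapidly decreasing real sequences, with the norms $\|v\|_k=\sup_nn^k|v_n|$ and the unit vectors $e_n$. Its closed subgroup
\[
H=\{v\in s:2^nv_n\in\ZZ\text{ for all }n\}
\]
is Polish and nuclear. The kernels of the coordinates are open subgroups of $H$. So $\FF_0(H)$ respects every property from $\PP$ by Corollary \ref{cB}. The group $H$ is not discrete, because $2^{-n}e_n\to0$, and the unit ball of $\|\cdot\|_1$ contains no non-zero subgroup. Hence $\FF_0(H)$ is not Schwartz by Proposition \ref{pLin}.

The closed sets $B_k=\{v\in H:\|v\|_k\le\frac1k\}$ form a base at zero, and they are also open. Indeed, let $v\in B_k$ and choose $n_0$ with $n^k|v_n|<\frac1{2k}$ for $n>n_0$. Every $w\in H$ close enough to $v$ has the same first $n_0$ coordinates and satisfies $\|w-v\|_k<\frac1{2k}$, so $w\in B_k$. Thus $H$ is zero-dimensional.

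Let $K$ be the discrete subgroup of $H$ formed by the finitely supported integer sequences with sum $0$, and put $H'=H/K$. This Polish nuclear group is locally isomorphic to $H$, so it is zero-dimensional. For every $n$ we have
\[
0\ne e_1+K=e_n+K=2^n(2^{-n}e_n+K).
\]
Hence $e_1+K$ lies in every open subgroup of $H'$. By Corollary \ref{cB}, $\FF_0(H')$ respects no property from $\PP$.

Neither group has a subgroup topology, so neither is locally compact by van Dantzig's theorem. By the Alexandrov--Urysohn theorem, both are homeomorphic to $\NN^\NN$. (That the open subgroups of a totally disconnected complete metric group need not separate points is known; see Stevens \cite{Ste}.)
\end{example}

Next we separate (vi), (v), (vii) and (ix). For $A\subseteq\NN$ let $\overline A$ be its closure in $\beta\NN$. Let $\NN\subseteq Y\subseteq\beta\NN$, and assume that every infinite subset of $\NN$ has a cluster point in $Y$. In particular, $Y$ is pseudocompact. Let $X_Y$ be the free Abelian group with basis $\{\delta_y:y\in Y\}$. For $g=\sum_yg_y\delta_y\in X_Y$ and $A\subseteq\NN$, put
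\[
g(A)=\sum_{y\in Y\cap\overline A}g_y .
\]
Then $A\mapsto g(A)$ is a bounded finitely additive measure, and $g(\{n\})=g_n$. Fix $\theta\in\TT$ of infinite order. We give $X_Y$ the topology induced by the injective homomorphism
\[
X_Y\to\Big(\prod_{A\subseteq\NN}\ZZ\Big)\times\FF_0(\TT),\qquad g\mapsto\big((g(A))_A,\ (g_n\theta)_n\big).
\]
So $X_Y$ is locally quasi-convex. A base at zero is formed by the sets
\[
W(\mathcal{A},\varepsilon)=\{g:\ g(A)=0\text{ for all }A\in\mathcal{A},\ \ |g_n\theta|\le\varepsilon\text{ for all }n\in\NN\},
\]
where $\mathcal{A}$ is a finite partition of $\NN$ and $\varepsilon>0$.

\begin{proposition}\label{pY}
\begin{enumerate}
\item $X_Y$ has $(N)$.
\item If $Y$ has a property $\cP\in\{\mathcal{C},\mathcal{CC},\mathcal{PC}\}$, then $X_Y$ does not respect $\cP$.
\item If $X_Y$ does not respect $\cP\in\{\mathcal{C},\mathcal{CC}\}$, then some subspace of $Y$ with $\cP$ contains infinitely many points of $\NN$.
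\end{enumerate}
\end{proposition}

\begin{proof}
(1) Phillips' lemma \cite[Chapter VII]{Die} says that if $\mu_k$ are bounded finitely additive measures on the power set of $\NN$ and $\mu_k(A)\to0$ for every $A$, then $\sum_n|\mu_k(\{n\})|\to0$. Let $(g^k)$ be quasi-null. By Lemma \ref{lU}(3), for each $A$ we have $g^k(A)=0$ eventually. So $\sum_n|g^k_n|\to0$. As the coefficients are integers, for large $k$ we have $g^k_n=0$ for all $n\in\NN$. Hence $g^k\to0$.

(2) The set $\{\delta_n:n\in\NN\}$ is uniformly discrete, so $\{\delta_y:y\in Y\}$ is not precompact. It is therefore enough to show that $y\mapsto\chi(\delta_y)$ is continuous on $Y$ for every character $\chi$.

Choose $W=W(\mathcal{A},\varepsilon)$ with $|\chi|_W\le\frac14$. It suffices to check continuity on the clopen set $Y\cap\overline A$ for each infinite $A\in\mathcal{A}$. Fix $p\in(Y\cap\overline A)\setminus\NN$. If $q$ is another such point, then $W$ contains all multiples of $\delta_q-\delta_p$, so $\chi(\delta_q)=\chi(\delta_p)$.

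The set $S=\{k\in\ZZ:|k\theta|\le\varepsilon\}$ meets every infinite arithmetic progression, so it generates $\ZZ$. Take $m$ with $1\in(m)S$. Finite sums of the sets $S\cdot(\delta_n-\delta_p)$ with distinct $n\in A$ lie in $W$. By Lemma \ref{lSum},
\[
\sum_{n\in A}|\chi(\delta_n)-\chi(\delta_p)|\le \frac m4.
\]
Thus, for each $\eta>0$, the inequality $|\chi(\delta_y)-\chi(\delta_p)|<\eta$ holds on $Y\cap\overline A$ outside a finite set of isolated points. Continuity follows.

(3) By Lemma \ref{lPre}, there is $E\in\cP(X_Y^+)$ which is not precompact in $X_Y$. By Fact \ref{fKnown}(2),
\begin{equation}\tag{$*$}
\{g(A):g\in E\}\ \text{ is finite for every }A\subseteq\NN.
\end{equation}
So infinitely many $n\in\NN$ occur in the supports of elements of $E$; otherwise the image of $E$ in $\prod_A\ZZ\times\FF_0(\TT)$ would lie in a compact set. Choose $g^k\in E$ and distinct $n_k\in\NN$ such that $g^k_{n_k}\ne0$ and $g^j_{n_k}=0$ for $j<k$. We pass to a subsequence three times, always writing $B=\{n_k:k\in\NN\}$.

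First, the supports of the $g^k$ contain only countably many points of $\beta\NN\setminus\NN$, while $B$ has an uncountable almost disjoint family of infinite subsets. So we may assume that $\overline B$ contains none of these points. Then $g^k(A)=\sum_{n\in A}g^k_n$ for $A\subseteq B$.

Second, by Ramsey's theorem we may assume that the sign of $g^k_{n_j}$ is the same for all $j<k$. If it were non-zero, then $|g^{2k+1}(\{n_2,n_4,\dots\})|\ge k$ for all $k$, contrary to $(*)$. So $g^k_{n_j}=0$ whenever $j\ne k$.

Third, $g^k_{n_k}=g^k(B)$ takes finitely many values by $(*)$, and we may assume that it is a constant $c\ne0$. Now, for $A\subseteq B$, we have $g^k(A)=c$ if $n_k\in A$, and $g^k(A)=0$ otherwise.

Let $E'$ be the closure of $\{g^k\}$ in the subspace $E$ of $X_Y^+$. It has $\cP$. The maps $g\mapsto g(A)$ are continuous from $X_Y^+$ to the Hausdorff group $\ZZ^+$. Hence, for $A\subseteq B$, they are locally constant on $E'$ with values in $\{0,c\}$, and $g(B)=c$ on $E'$. It follows that the support of each $g\in E'$ meets $\overline B$ in exactly one point $y(g)$, and that $y(g)\in\overline A$ if and only if $g(A)=c$. So $y:E'\to Y$ is continuous. Its image has $\cP$ and contains $B$.
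\end{proof}

\begin{example}\label{eY}
We combine Proposition \ref{pY} with Theorem \ref{tA} for three spaces $Y$.

(1) For $Y=\beta\NN$, the group $\FF_0(X_Y)$ {\it has the Schur property but does not respect compactness}. (For earlier groups with this behavior, see the references in \cite{Ga17}.)

(2) Let $\NN\subseteq Y\subseteq\beta\NN$ be countably compact with $|Y|\le\mathfrak{c}$ \cite[3.10.19]{Eng}. Infinite compact subsets of $\beta\NN$ have cardinality $2^{\mathfrak{c}}$ \cite[3.6.14]{Eng}, so $Y$ contains none. Thus $\FF_0(X_Y)$ {\it respects compactness but not countable compactness}.

(3) A point of $\NN^*=\beta\NN\setminus\NN$ is a {\it weak $P$-point} if it is not a cluster point of any countable subset of $\NN^*$. Such points exist by Kunen's theorem \cite{Kun}. They form a dense subset of $\NN^*$, because this set is invariant under the permutations of $\NN$. Let $Y$ consist of $\NN$ and all weak $P$-points. A countably compact subspace of $Y$ containing infinitely many points of $\NN$ would contain a countably infinite subset of $\NN^*$, and such a subset has no cluster point in $Y$. Thus $\FF_0(X_Y)$ {\it respects countable compactness but not pseudocompactness}.
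\end{example}

For the last example we need a variant of the well-known relation between boundedness and $G_\delta$-density, which goes back to Comfort and Ross \cite{CR}.

\begin{lemma}\label{lGd}
Let $G$ be a subgroup of an Abelian topological group $G'$, and let a sequence $(g_k)$ in $G$ converge to $a\in G'$. If every $G_\delta$-subset of $G'$ containing $a$ meets $G$, then $\{g_k\}$ is functionally bounded in $G$.
\end{lemma}

\begin{proof}
Otherwise, passing to a subsequence, we have a continuous $f:G\to\mathbb{R}$ and open sets $V_k\in\cN(G')$ such that $|f|>k$ on $G\cap(g_k+V_k+V_k)$. Pick $g\in G\cap(a+\bigcap_kV_k)$ and an open $W\in\cN(G')$ such that $f$ is bounded on $G\cap(g+W+W)$. Then pick $g'\in G\cap\big(a+(W\cap\bigcap_kV_k)\big)$. The points $g_k+g-g'\in G$ lie in $g_k+V_k+V_k$ for all $k$, and in $g+W+W$ for large $k$. This is a contradiction.
\end{proof}

\begin{example}\label{eFB}
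{\it There is an Abelian group $X$ with a subgroup topology such that $X$ respects functional boundedness and $\FF_0(X)$ does not. There is also a metrizable Abelian group $M$ with a subgroup topology which does not respect functional boundedness.}

{\it Step 1. The group $M$.} Let $\kappa=\beth_\omega$ and $\lambda=2^\kappa$. As $\kappa$ is a strong limit cardinal of countable cofinality, $\kappa^\omega=\lambda$. Let $D$ be a discrete vector space of cardinality $\kappa$ over $\ZZ/2\ZZ$. Put $P=D^\NN$ with the product topology, and let $P_i$ be the subgroup of all elements whose first $i$ coordinates vanish. The group $P$ has $\lambda$ elements and $\lambda$ characters.

Since $\lambda^\omega=\lambda$, we can list as $(N_\alpha)_{\alpha<\lambda}$ all subgroups $P_i\cap\bigcap_{\chi\in S}\ker\chi$, where $i\in\NN$ and $S$ is a countable set of characters. Each $N_\alpha$ has index at most $\kappa$, so $|N_\alpha|=\lambda$. By transfinite induction choose $y_\alpha\in N_\alpha$ outside the span of $D^{(\NN)}\cup\{y_\beta:\beta<\alpha\}$. Take a linear functional $\varphi:P\to\ZZ/2\ZZ$ which vanishes on $D^{(\NN)}$ and equals $1$ at every $y_\alpha$. Put $M=\ker\varphi$.

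Fix $z\in P$ with $\varphi(z)=1$, and let $z^k\in D^{(\NN)}$ be its truncation to the first $k$ coordinates. Put
\[
a^k=\big(z^{\max(k,i)}-z^i\big)_{i\in\NN}\in c_0(M),\qquad a=(z-z^i)_{i\in\NN}\in c_0(P).
\]
All coordinates of $a-a^k$ lie in $P_k$, so $a^k\to a$ in $\FF_0(P)$.

{\it Step 2. The set $\{a^k\}$ is functionally bounded in $\FF_0(M)^+$.} The group $\FF_0(M)$ is dense in $\FF_0(P)$, so its characters extend, and $\FF_0(M)^+$ is a topological subgroup of $\FF_0(P)^+$. By Lemma \ref{lGd}, it is enough to find, for each countable set $T$ of characters of $\FF_0(P)$, an element $w$ annihilated by $T$ such that $a+w\in c_0(M)$.

Let $S=\{\chi\circ\nu_j:\chi\in T,\ j\in\NN\}$. For each $i$ there is $w_i\in P_i$ which is annihilated by $S$ and satisfies $\varphi(w_i)=1$. The element $w=(w_i)\in c_0(P)$ is the limit of the sums $\sum_{i\le n}\nu_i(w_i)$, so $T$ annihilates it. Also $\varphi(z-z^i+w_i)=0$ for all $i$, as required.

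In particular, the sequence $z^k=\pi_1(a^k)+z^1$ is functionally bounded in $M^+$. It is not functionally bounded in the metrizable group $M$, since it converges in $P$ to $z\notin M$.

{\it Step 3. The group $X$.} Let $Q$ be the vector space over $\ZZ/2\ZZ$ with basis $(e_\xi)_{\xi<\omega_1}$, where the spans of the sets $\{e_\xi:\xi\ge\eta\}$, $\eta<\omega_1$, form a base at zero. Countable subsets of $Q$ are uniformly discrete. Let $\psi$ be the linear functional with $\psi(e_\xi)=1$ for all $\xi$, and put
\[
X=\{(x,q)\in P\times Q:\varphi(x)=\psi(q)\}.
\]
This group has a subgroup topology, and we identify $M$ with its subgroup $M\times\{0\}$. A $G_\delta$-subset of $P\times Q$ containing $(x,q)$ contains $(x,q+e_\xi)$ for some $\xi$, and one of these two points lies in $X$.

Let $E$ be functionally bounded in $X^+$. By Fact \ref{fKnown}(2), $E$ is precompact. So every sequence in $E$ has a subsequence whose $Q$-coordinate is constant and whose $P$-coordinate converges. By Lemma \ref{lGd}, this subsequence is functionally bounded in $X$. Hence $E$ is functionally bounded in $X$, and $X$ respects $\mathcal{FB}$.

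By Step 2, $\{a^k\}$ is functionally bounded in $\FF_0(X)^+$. Suppose it is functionally bounded in $\FF_0(X)$. Then it is functionally bounded in the image $R$ of the natural projection $\FF_0(X)\to\FF_0(P)$. As $R$ is metrizable, this forces $a\in R$. But null sequences in $Q$ are eventually zero, so almost all coordinates of an element of $R$ lie in $M$, whereas no coordinate of $a$ does. Thus $\FF_0(X)$ does not respect $\mathcal{FB}$.
\end{example}

The group $M$ is nuclear. So the assertion that nuclear groups respect functional boundedness, as it appears in the abstract of \cite{BMP}, has to be read with an additional hypothesis such as completeness.

\begin{proof}[Proof of Theorem \ref{tC}]
If $X$ has a subgroup topology, then so does $\FF_0(X)$, which therefore embeds into a product of discrete groups (see \cite[Proposition 3.1]{Ga}). This gives (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from Fact \ref{fNuc}, and (iv) gives a subgroup topology by Proposition \ref{pLin}.

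The group $\FF_0(X)$ is locally quasi-convex. Hence (iv)$\Rightarrow$(ix) by Corollary \ref{cSch}, and (x)$\Rightarrow$(ix)$\Rightarrow$(vii)$\Rightarrow$(v)$\Rightarrow$(vi) by Fact \ref{fKnown} and Lemma \ref{lPre}. By Theorem \ref{tA}(a), both (vi) and (viii) are equivalent to $(N)$. The connected component of zero lies in all open subgroups, so $(N)$ implies (i) by Lemma \ref{lU}(3).

Example \ref{ePol} shows that (i)$\not\Rightarrow$(vi) and (x)$\not\Rightarrow$(iv). Example \ref{eY} shows that (vi)$\not\Rightarrow$(v), (v)$\not\Rightarrow$(vii) and (vii)$\not\Rightarrow$(ix). Example \ref{eFB} shows that (iv)$\not\Rightarrow$(x). Any further implication, combined with the displayed ones, would give one of these six.
\end{proof}

\section{An open question}\label{sQ}

Theorem \ref{tA} and Example \ref{eFB} decide, for all MAP groups, whether the converse of Theorem \ref{tA}(b) holds for $\mathcal{S}$, $\mathcal{SC}$, $\mathcal{C}$ and $\mathcal{FB}$. For the other two properties the following case remains.

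\begin{problem}
Let $X$ be a MAP Abelian group with $(N)$ whose completion is not MAP. If $X$ respects $\cP\in\{\mathcal{CC},\mathcal{PC}\}$, must $\FF_0(X)$ respect $\cP$?
\end{problem}

Such a group is neither complete nor locally quasi-convex, and it is not metrizable by Theorem \ref{tB}. By Remark \ref{rPC}, a counterexample for $\mathcal{PC}$ would have no non-trivial convergent sequences.

\end{document}
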